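\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eq}{:=}
\newcommand{\R}{\mathbb R}
\newcommand{\grad}{\boldsymbol \nabla}
\renewcommand{\div}{\grad \cdot}
\newcommand{\curl}{\grad \times}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\jmp}[1]{[\![#1]\!]}
\newcommand{\avg}[1]{\{\!\!\{#1\}\!\!\}}

\newcommand{\AAA}{\underline{\boldsymbol A}}
\newcommand{\DDD}{\underline{\boldsymbol D}}
\newcommand{\III}{\underline{\boldsymbol I}}
\newcommand{\BH}{\boldsymbol H}
\newcommand{\BL}{\boldsymbol L}
\newcommand{\BW}{\boldsymbol W}
\newcommand{\RT}{\boldsymbol{RT}}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bz}{\boldsymbol z}
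\newcommand{\bsig}{\boldsymbol \sigma}
\newcommand{\btau}{\boldsymbol \tau}
\newcommand{\bxi}{\boldsymbol \xi}
\newcommand{\bphi}{\boldsymbol \phi}
\newcommand{\bzeta}{\boldsymbol \zeta}
\newcommand{\bchi}{\boldsymbol \chi}
\newcommand{\bdel}{\boldsymbol \delta}

\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
\newcommand{\BCP}{\boldsymbol{\CP}}
\newcommand{\LD}{\mathscr D}

\newcommand{\GD}{\Gamma_{\rm D}}
\newcommand{\GN}{\Gamma_{\rm N}}
\newcommand{\KD}{K_{\rm D}}
\newcommand{\GRAD}{\mathfrak G}
\newcommand{\LIFT}{\mathfrak L}
\newcommand{\pa}{\psi_{\ba}}
\newcommand{\ha}{h_{\ba}}
\newcommand{\oma}{\omega_{\ba}}
\newcommand{\omK}{\omega_K}
\newcommand{\CTa}{\CT_h^{\ba}}
\newcommand{\hK}{\widehat K}
\newcommand{\hL}{\widehat L}
\newcommand{\hF}{\widehat F}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
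\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}

\title[Constant-free and stabilization-free error bounds]
{Constant-free and stabilization-free a posteriori error bounds
that are polynomial-degree-robust in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an equilibrated a posteriori error estimator for non-conforming, mixed and
discontinuous Galerkin discretizations of diffusion problems. It is computed from the discrete
gradient on vertex patches, and it bounds the energy error from above with constant exactly one,
whatever the topology of the domain. It is locally efficient with no stabilization term in the
error measure. The efficiency constant is independent of the polynomial degree in every space
dimension $d \geq 2$. It is also independent of the jumps of a quasi-monotone diffusion
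coefficient, and it grows at most like the square root of the contrast in general.
The analysis rests on two explicit polynomial liftings on vertex patches, which are
controlled by the Hardy--Littlewood maximal function.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega \subset \R^d$, $d \geq 2$, be a polytope whose boundary is divided into a Dirichlet
part $\GD$ and a Neumann part $\GN$. Given a load $f$ and a diffusion tensor $\AAA$, consider
the problem
\begin{equation}
\label{eq_strong}
\left \{
\begin{array}{rcll}
-\div(\AAA\grad u) &=& f & \text{ in } \Omega,
\\
u &=& 0 & \text{ on } \GD,
\\
\AAA \grad u \cdot \bn &=& 0 & \text{ on } \GN.
\end{array}
\right .
\end{equation}
A numerical scheme on a simplicial mesh $\CT_h$ delivers a piecewise polynomial approximation
$\GRAD$ of $\grad u$, which need not be a gradient. We look for a computable upper bound on
$\|\grad u-\GRAD\|_{\AAA,\Omega}$ whose local contributions are in turn controlled by the local
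error in the same norm.

The Prager--Synge identity~\cite{prager_synge,ern_vohralik_2015} splits this error into a
defect of equilibrium and a defect of conformity:
\begin{equation}
\label{eq_prager_synge_intro}
\|\grad u-\GRAD\|_{\AAA,\Omega}^2
=
\min_{\substack{\bsig \in \BH_{\GN}(\ddiv,\Omega) \\ \div \bsig = f}}
\|\bsig+\AAA\GRAD\|_{\AAA^{-1},\Omega}^2
+
\min_{s \in H^1_{\GD}(\Omega)} \|\GRAD-\grad s\|_{\AAA,\Omega}^2.
\end{equation}
For discontinuous Galerkin methods, $s$ is traditionally chosen by smoothing the discrete
solution $u_h$, and the jumps of $u_h$ then enter the efficiency estimate.
Chaumont-Frelet~\cite{chaumontfrelet} showed how to avoid them when $d=3$. His assumption,
which is met by the usual schemes, is the orthogonality to lowest-order divergence-free
Raviart--Thomas fields,
\begin{equation}
\label{eq_orthogonality}
(\GRAD,\bxi_h)_\Omega = 0
\qquad
\forall \bxi_h \in \RT_1(\CT_h) \cap \BH_{\GN}(\ddiv^0,\Omega).
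\end{equation}
Under~\eqref{eq_orthogonality}, gradients may be traded for curl-free
fields~\cite[Theorem 3.3]{chaumontfrelet}:
\begin{equation}
\label{eq_gamma_intro}
\min_{s \in H^1_{\GD}(\Omega)} \|\GRAD-\grad s\|_{\AAA,\Omega}
\leq
(1+\gamma_h^2)^{1/2}
\min_{\bphi \in \BH_{\GD}(\mathbf{curl}^0,\Omega)} \|\GRAD-\bphi\|_{\AAA,\Omega}.
\end{equation}
The number $\gamma_h$ measures how well the mesh resolves the cohomology of $(\Omega,\GN)$. It
tends to zero with the mesh size, but the available bounds on it contain unknown constants.
The equilibrated estimator of~\cite[Theorems 5.6 and 5.7]{chaumontfrelet} is therefore
constant-free only asymptotically.\footnote{Corollary 5.3 of~\cite{chaumontfrelet} is printed
without $\gamma_h$, but it is deduced from~\eqref{eq_gamma_intro}, and $\gamma_h$ is present in
the final estimates.} Its efficiency constant is independent of the polynomial degree and
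proportional to the power $3/2$ of the contrast of $\AAA$ on a two-layer patch.

Here we keep the same assumptions on the scheme and construct local indicators $\eta_K$ with
\begin{subequations}
\label{eq_main_intro}
\begin{align}
\|\grad u-\GRAD\|_{\AAA,\Omega}^2 &\leq \sum_{K \in \CT_h} \eta_K^2,
\\
\eta_K &\leq C \mu_K^{1/2}
\left (\|\grad u-\GRAD\|_{\AAA,\omK} + \text{data oscillation}\right ).
\end{align}
\end{subequations}
This is Theorem~\ref{theorem_main}. The patch $\omK$ has a single layer of elements, and $C$
depends only on $d$ and on shape-regularity. The number $\mu_K$ never exceeds the contrast of
$\AAA$ on $\omK$, and it equals one for piecewise constant quasi-monotone scalar coefficients.
We compare~\eqref{eq_main_intro} with earlier results in terms of (a) the topology,
(b) the dimension and (c) the coefficient.

(a) The factor $\gamma_h$ is gone, so that the upper bound is guaranteed on every mesh of every
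domain. The reason is that~\eqref{eq_orthogonality} is exactly the condition under which the
element-wise potentials of $\GRAD$ can be shifted so that their jumps have zero mean. A true
gradient can then be reconstructed, locally and from $\GRAD$ alone. This takes one
unconstrained scalar problem per vertex, in place of the three stages of constrained
vector-valued problems in~\cite{chaumontfrelet}.

(b) Equilibrated estimators were shown to be polynomial-degree-robust for $d=2$
in~\cite{braess_pillwein_schoberl,ern_vohralik_2015} and for $d=3$
in~\cite{ern_vohralik_2020,chaumontfrelet_vohralik}. These proofs sweep through a vertex patch
in a suitable order and apply extension operators on a triangle or a tetrahedron, such as those
of~\cite{dgs}. The recent degree-robust results of~\cite{ding_li,li_zheng} also concern
triangles or tetrahedra, while the analysis in arbitrary dimension of~\cite{smears_vohralik}
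lets the constants depend on the degree. We are not aware of a degree-robust efficiency result
for $d \geq 4$, even for conforming elements and $\AAA = \III$. Our proof is the same in all
dimensions. It needs neither an ordering of the patch nor the operators of~\cite{dgs}.

(c) Quasi-monotonicity goes back to~\cite{dryja_sarkis_widlund}, and it is used for a posteriori
analysis in~\cite{petzoldt}. Under this condition, coefficient-robust equilibration for
conforming elements is obtained in~\cite{cai_cai_zhang}. The condition is avoided
in~\cite{cai_he_zhang}, but the reliability constant is then no longer one. As far as we know,
robustness in the coefficient and in the degree had not been proved simultaneously. For
arbitrary coefficients, we lower the exponent of the contrast from $3/2$ to $1/2$. When
$d \geq 3$, no conforming potential of fixed degree can estimate the second term
of~\eqref{eq_prager_synge_intro} with a smaller exponent.

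Several ingredients come from earlier work. (i) The use of~\eqref{eq_orthogonality} to remove
stabilization terms is taken from~\cite{bertrand,chaumontfrelet}. A related orthogonality is
used in~\cite{ern_vohralik_2015} for the symmetric interior penalty method in two dimensions.
Our broken potential is a variant of the postprocessings of~\cite{arnold_brezzi,stenberg}. The
local flux problems are the standard ones~\cite{destuynder_metivet,braess_pillwein_schoberl},
and the local potential problems are adapted from~\cite{ern_vohralik_2015}, where the role of
mean-free jumps is identified. For $d \leq 3$, item (a) alone could be obtained by combining
Lemmas~\ref{lemma_broken_potential} and~\ref{lemma_poincare} with the known patch estimates.
(ii) Extension by averaging at a scale given by the distance to a face is
classical~\cite{babuska_suri,munoz_sola}. The alternating sum with rational weights
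in~\eqref{eq_definition_c} is modelled on the bubble transform and the blending operators of
Falk and Winther~\cite{falk_winther_bubble,falk_winther_blending}. What we add is the transport
of jumps and of face residuals along paths around each subsimplex, which yields (b) and (c).

Section~\ref{section_setting} fixes the notation. Section~\ref{section_abstract} gives the
constant-free replacement of~\eqref{eq_gamma_intro}. The two liftings are built in
Section~\ref{section_liftings}, and Section~\ref{section_equilibrated} uses them to
prove~\eqref{eq_main_intro}. Section~\ref{section_residual} draws a consequence for the
residual-based estimator of~\cite{chaumontfrelet}. The optimality of the exponent $1/2$ is
shown in Appendix~\ref{appendix_contrast}.

\section{Setting}
\label{section_setting}

\subsection{Domain and mesh}

The domain $\Omega \subset \R^d$, $d \geq 2$, is a bounded connected Lipschitz polytope, and
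$\CT_h$ is a matching simplicial mesh of $\Omega$ with vertex set $\CV_h$. Inclusions between
subsimplices refer to their closures. A face is a subsimplex of dimension $d-1$. Each boundary
face is either a Dirichlet or a Neumann face, which defines $\GD$ and $\GN$, and there is at
least one Dirichlet face. Nothing else is required of $\Omega$, $\GD$ or $\GN$.

An element $K$ has diameter $h_K$, vertex set $\CV(K)$ and outward normal $\bn_K$. Its
shape-regularity parameter is the ratio of $h_K$ to the diameter of its inscribed ball.
\emph{The letter $C$ denotes constants that depend only on $d$ and on the shape-regularity
parameters of the elements involved.}

Each face $F$ carries a unit normal $\bn_F$, which points outward on $\partial \Omega$. On an
interior face, $\jmp{v}$ is the trace from the element that $\bn_F$ leaves minus the other
trace, and $\avg{v}$ is their mean. On a boundary face, both denote the trace.

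\subsection{Function spaces}

We write $(\cdot,\cdot)_U$ and $\|{\cdot}\|_U$ for the inner product and norm of $L^2(U)$ and
$\BL^2(U)$, and $\|v\|_{M,U}^2 \eq (Mv,v)_U$ for a scalar or matrix weight $M$. Functions in
$H^1_{\GD}(\Omega)$ have zero trace on the Dirichlet faces. The space $\BH_{\GN}(\ddiv,\Omega)$
consists of the $\bsig \in \BL^2(\Omega)$ with $\div \bsig \in L^2(\Omega)$ and
$(\bsig,\grad v)_\Omega = -(\div \bsig,v)_\Omega$ for all $v \in H^1_{\GD}(\Omega)$, and
$\BH_{\GN}(\ddiv^0,\Omega)$ is its divergence-free subspace. The element-wise gradient is
$\grad_h$.

For $n \geq 0$, $\CP_n(K)$ contains the polynomials of total degree at most $n$,
$\BCP_n(K) \eq [\CP_n(K)]^d$, and $\RT_{n+1}(K) \eq \BCP_n(K)+\bx\CP_n(K)$. Fields in
$\RT_{n+1}(K)$ have divergence and normal traces of degree at most $n$. For $\CT \subset \CT_h$,
the spaces $\CP_n(\CT)$, $\BCP_n(\CT)$, $\RT_{n+1}(\CT)$ and $H^1(\CT)$ are defined element by
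element, without continuity. The $L^2$ projection onto $\CP_n(\CT_h)$ is $\Pi_n$.

\subsection{Vertex patches}

For $\ba \in \CV_h$, the elements containing $\ba$ form the patch $\CTa$, which covers a domain
$\oma$ of diameter $\ha$. It has at most $C$ elements, each with $\ha \leq Ch_K$. The hat
functions $\pa$ sum to one and satisfy $0 \leq \pa \leq 1$ and $|\grad \pa| \leq C/\ha$. We let
$\omK$ be the union of the $\oma$ for $\ba \in \CV(K)$.

We denote by $H^1_{\rm D}(\CTa)$ the space of $v \in H^1(\CTa)$ such that $\jmp{v} = 0$ on all
interior and Dirichlet faces containing $\ba$. Its subspace $V^{\ba}$ consists of the functions
that are Lipschitz on each element and vanish on the faces opposite to $\ba$. Extension by zero
embeds $V^{\ba}$ in $H^1_{\GD}(\Omega)$.

\subsection{Dual graphs}

The nodes of the dual graph $\LD$ are the elements and one extra node $\KD$. Each interior face
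is an edge between its two elements, and each Dirichlet face is an edge between its element and
$\KD$. This graph is connected. The \emph{unit flow} along a simple path or cycle of $\LD$ is
the field in $\RT_1(\CT_h) \cap \BH_{\GN}(\ddiv,\Omega)$ with flux one, in the direction of
travel, through each face crossed, and flux zero through all other faces. Along a cycle, it is
divergence-free.

For a subsimplex $S$ of any dimension, the subgraph $\LD_S$ retains the elements and the edges
that contain $S$. It retains $\KD$ if and only if $S$ lies in a Dirichlet face. Each $\LD_S$ is
connected. Indeed, since $\Omega$ is Lipschitz, a point in the relative interior of $S$ has
arbitrarily small open neighborhoods $U$ with $U \cap \Omega$ connected. This set stays
connected when the subsimplices of codimension two are removed, and for small $U$ it meets
only elements and faces that contain $S$.

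\subsection{Diffusion coefficient}

The coefficient $\AAA$ is measurable, symmetric, bounded and uniformly positive definite. We
denote by $\alpha_{\min,U}$ and $\alpha_{\max,U}$ the essential bounds of its eigenvalues on
$U$.

Consider a positive weight $\beta \in \CP_0(\CTa)$ with values $\beta_K$, and set
$\beta_{\KD} \eq +\infty$. A simple path starting from a node $K$ is called \emph{monotone} if
$\beta_L \geq \beta_K$ for all its nodes $L$. We say that $\beta$ is \emph{quasi-monotone}
(cf.~\cite{dryja_sarkis_widlund,petzoldt}) if, for each subsimplex $S$ containing $\ba$, the
graph $\LD_S$ has a node $N_S$ that can be reached from each of its nodes by a monotone path in
$\LD_S$. The root $N_S$ then maximizes $\beta$ over $\LD_S$. In particular, $N_S = \KD$ if and
only if $S$ lies in a Dirichlet face. For an element $K$, we have $N_K = K$.

A pair $(\beta,\mu)$ is \emph{admissible} at $\ba$ if $\beta$ is quasi-monotone and
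\begin{equation}
\label{eq_admissible}
\beta \III \leq \AAA \leq \mu \beta \III \quad \text{ a.e. in } \oma.
\end{equation}
We let $\mu_{\ba}$ be the infimum of $\mu$ over admissible pairs, and
$\mu_K \eq \max_{\ba \in \CV(K)} \mu_{\ba}$. Constant weights are quasi-monotone because the
graphs $\LD_S$ are connected. Hence
\begin{equation}
\label{eq_mu_contrast}
1 \leq \mu_{\ba} \leq \frac{\alpha_{\max,\oma}}{\alpha_{\min,\oma}},
\end{equation}
and $\mu_{\ba} = 1$ if $\AAA = \beta\III$ on $\oma$ with $\beta$ quasi-monotone, however large
its jumps.

\subsection{Data oscillation}

For $f \in L^2(\Omega)$, $K \in \CT_h$ and $n \geq 0$, we set
\begin{equation*}
\osc_{K,n} \eq \varepsilon_{K,n} \alpha_{\min,K}^{-1/2} \|f-\Pi_n f\|_K,
\qquad
\varepsilon_{K,n} \eq \frac{h_K}{2\sqrt{(n+1)(n+1+d)}}.
\end{equation*}
This explicit constant comes from the Legendre operator of the simplex, see~\cite{braess_schwab}.
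We include the short argument, since it also provides a right inverse of the divergence.

\begin{lemma}[Legendre operator]
\label{lemma_legendre}
Let $K \in \CT_h$ and $n \geq 0$.
(i) For all $v \in H^1(K)$, we have $\|v-\Pi_n v\|_K \leq \varepsilon_{K,n}\|\grad v\|_K$.
(ii) If $g \in \CP_n(K)$ has zero mean, there is $\bdel \in \RT_{n+1}(K)$ with
$\div \bdel = g$, $\bdel \cdot \bn_K = 0$ on $\partial K$, and
$\|\bdel\|_K \leq h_K\|g\|_K$.
\end{lemma}

\begin{proof}
Let $\DDD(\bx) \eq \sum_{\ba \in \CV(K)} \pa(\bx)\ba\ba^T-\bx\bx^T$. For a unit vector $\be$,
$\DDD\be \cdot \be$ is the variance of the numbers $\ba \cdot \be$ under the probabilities
$\pa(\bx)$. Therefore $0 \leq \DDD \leq (h_K^2/4)\III$, and $\DDD\bn_K$ vanishes on
$\partial K$. The operator $\mathcal Lv \eq -\div(\DDD\grad v)$ is thus symmetric on
polynomials. For $v \in \CP_k(K)$, we have $\DDD\grad v \in \RT_{k+1}(K)$, and
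$\mathcal Lv-k(k+d)v$ has degree less than $k$ by Euler's identity. It follows that
$\mathcal L$ acts as $k(k+d)$ on the orthogonal complement of $\CP_{k-1}(K)$ in $\CP_k(K)$.

Let $v_k$ be the components of $v \in H^1(K)$ in these spaces. Bessel's inequality for the form
$(\DDD\grad \cdot,\grad \cdot)_K$ reads
$\sum_k k(k+d)\|v_k\|_K^2 \leq (\DDD\grad v,\grad v)_K$, which gives (i). For (ii), solve
$\mathcal Lv = g$ in $\CP_n(K)$ and take $\bdel \eq -\DDD\grad v$. Then
$\|\bdel\|_K^2 \leq (h_K^2/4)(g,v)_K \leq h_K^2\|g\|_K^2/(4(d+1))$.
\end{proof}

\subsection{Model problem and numerical schemes}
\label{section_schemes}

We fix $f \in L^2(\Omega)$, and $u \in H^1_{\GD}(\Omega)$ solves
$(\AAA\grad u,\grad v)_\Omega = (f,v)_\Omega$ for all $v \in H^1_{\GD}(\Omega)$. The potential
reconstruction will only use~\eqref{eq_orthogonality}. Note that the test fields
in~\eqref{eq_orthogonality} are piecewise constant. The flux reconstruction will use
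\begin{equation}
\label{eq_galerkin}
(\AAA\GRAD,\grad v_h)_\Omega = (f,v_h)_\Omega
\qquad
\forall v_h \in \CP_1(\CT_h) \cap H^1_{\GD}(\Omega).
\end{equation}

\subsubsection{Discontinuous Galerkin scheme}

Let $p \geq 1$. The discrete gradient of $v_h \in \CP_p(\CT_h)$ is
$\GRAD_h(v_h) \eq \grad_h v_h-\LIFT_h(v_h)$, where $\LIFT_h(v_h) \in \BCP_{p-1}(\CT_h)$
satisfies
\begin{equation*}
(\LIFT_h(v_h),\bxi_h)_\Omega = \sum_F (\jmp{v_h},\avg{\bxi_h} \cdot \bn_F)_F
\qquad \forall \bxi_h \in \BCP_{p-1}(\CT_h),
\end{equation*}
with a sum over interior and Dirichlet faces. An interior penalty (IPDG) solution is any
$u_h \in \CP_p(\CT_h)$ such that
\begin{equation}
\label{eq_ipdg}
(\AAA\GRAD_h(u_h),\GRAD_h(v_h))_\Omega + j_h(u_h,v_h) = (f,v_h)_\Omega
\qquad \forall v_h \in \CP_p(\CT_h).
\end{equation}
We only ask that the stabilization $j_h(u_h,v_h)$ vanish when $v_h \in H^1_{\GD}(\Omega)$.
Then $\GRAD = \GRAD_h(u_h)$ satisfies~\eqref{eq_galerkin}. It also
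satisfies~\eqref{eq_orthogonality}, by element-wise integration by parts.

\subsubsection{Mixed finite element method}

The Raviart--Thomas solution $\bsig_h^{\rm mix} \in \RT_p(\CT_h) \cap \BH_{\GN}(\ddiv,\Omega)$
is characterized by $\div \bsig_h^{\rm mix} = \Pi_{p-1}f$ and
$(\AAA^{-1}\bsig_h^{\rm mix},\bxi_h)_\Omega = 0$ for all
$\bxi_h \in \RT_p(\CT_h) \cap \BH_{\GN}(\ddiv^0,\Omega)$. Hence
$\GRAD = -\AAA^{-1}\bsig_h^{\rm mix}$ satisfies~\eqref{eq_orthogonality}.

\subsubsection{Other schemes}

For conforming and Crouzeix--Raviart elements, $\GRAD = \grad_h u_h$ satisfies
both~\eqref{eq_orthogonality} and~\eqref{eq_galerkin}.

\section{Constant-free Prager--Synge estimates}
\label{section_abstract}

\subsection{The broken potential}

Our starting point is an equivalent form of~\eqref{eq_orthogonality}. It is the only place
where the topology of $\Omega$ plays a role.

\begin{lemma}[Broken potential]
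\label{lemma_broken_potential}
Let $\GRAD \in \BL^2(\Omega)$ and $q \geq 0$. Then~\eqref{eq_orthogonality} holds if and only
if there is $w \in \CP_{q+1}(\CT_h)$ such that
\begin{subequations}
\label{eq_w}
\begin{align}
\label{eq_w_gradient}
(\grad w,\grad v)_K &= (\GRAD,\grad v)_K
&&\text{for all } K \in \CT_h \text{ and } v \in \CP_{q+1}(K),
\\
\label{eq_w_jumps}
(\jmp{w},1)_F &= 0
&&\text{for all interior and Dirichlet faces } F.
\end{align}
\end{subequations}
In this case, $w$ is unique.
\end{lemma}

\begin{proof}
Equation~\eqref{eq_w_gradient} determines $w$ up to one constant per element. Let $w^0$ be any
solution. A test field $\bxi_h$ in~\eqref{eq_orthogonality} is piecewise constant, so that
\begin{equation}
\label{tmp_cycle}
(\GRAD,\bxi_h)_\Omega = (\grad_h w^0,\bxi_h)_\Omega = \sum_F (\jmp{w^0},\bxi_h \cdot \bn_F)_F,
\end{equation}
with a sum over interior and Dirichlet faces. Thus~\eqref{eq_w}
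implies~\eqref{eq_orthogonality}.

Conversely, assume~\eqref{eq_orthogonality} and insert in~\eqref{tmp_cycle} the unit flow along
a cycle of $\LD$. We find that the mean values of $\jmp{w^0}$, oriented along the cycle, sum to
zero. These mean values are therefore the differences, across the edges of $\LD$, of a function
on the nodes. Since $\LD$ is connected, there is exactly one such function that vanishes at
$\KD$. Subtracting it from $w^0$ gives $w$.
\end{proof}

\subsection{The upper bound}

Given $\GRAD$ satisfying~\eqref{eq_orthogonality} and $w$ from~\eqref{eq_w}, we introduce the
fields
\begin{equation}
\label{eq_Ga}
\GRAD^{\ba} \eq \pa\GRAD+w\grad\pa, \qquad \ba \in \CV_h.
\end{equation}
They are supported in the vertex patches and sum to $\GRAD$.

\begin{theorem}[Constant-free estimate]
\label{theorem_upper}
Let $\GRAD \in \BL^2(\Omega)$ satisfy~\eqref{eq_orthogonality}. Choose $s^{\ba} \in V^{\ba}$
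for each $\ba \in \CV_h$, and $\bsig \in \BH_{\GN}(\ddiv,\Omega)$ with $\div \bsig = \Pi_n f$
for some $n \geq 0$. Then
\begin{equation*}
\|\grad u-\GRAD\|_{\AAA,\Omega}^2
\leq
\sum_{K \in \CT_h}
\bigg \{
\left (\|\bsig+\AAA\GRAD\|_{\AAA^{-1},K}+\osc_{K,n}\right )^2
+
\Big \|\sum_{\ba \in \CV(K)} (\GRAD^{\ba}-\grad s^{\ba})\Big \|_{\AAA,K}^2
\bigg \}.
\end{equation*}
\end{theorem}

\begin{proof}
Let $\grad s^\star$ be the $\AAA$-orthogonal projection of $\GRAD$ onto
$\grad H^1_{\GD}(\Omega)$, and let $v \eq u-s^\star$. Then
\begin{equation*}
\|\grad u-\GRAD\|_{\AAA,\Omega}^2
=
\|\grad v\|_{\AAA,\Omega}^2+\|\GRAD-\grad s^\star\|_{\AAA,\Omega}^2.
\end{equation*}
The last term can only increase if we replace $s^\star$ by
$s \eq \sum_{\ba} s^{\ba} \in H^1_{\GD}(\Omega)$, and
$\GRAD-\grad s = \sum_{\ba}(\GRAD^{\ba}-\grad s^{\ba})$. For the first term,
Lemma~\ref{lemma_legendre}(i) gives
\begin{align*}
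\|\grad v\|_{\AAA,\Omega}^2
=
(f,v)_\Omega-(\AAA\GRAD,\grad v)_\Omega
&=
(f-\Pi_n f,v-\Pi_n v)_\Omega-(\bsig+\AAA\GRAD,\grad v)_\Omega
\\
&\leq
\sum_{K \in \CT_h}
\left (\osc_{K,n}+\|\bsig+\AAA\GRAD\|_{\AAA^{-1},K}\right )\|\grad v\|_{\AAA,K},
\end{align*}
and we conclude with the Cauchy--Schwarz inequality.
\end{proof}

\section{Polynomial liftings on vertex patches}
\label{section_liftings}

This section contains the two stability results behind the efficiency estimates. We fix a
vertex $\ba$, a quasi-monotone weight $\beta$ on $\CTa$, and roots $N_S$.

\subsection{Tools}

\subsubsection{Patch coordinates}

Let $J$ be the set of vertices of the patch other than $\ba$. We identify a subsimplex
containing $\ba$ with the set $S \subset J$ of its other vertices, and we call $\Sigma$ the
family of these sets. It is closed under taking subsets. The vertex $\ba$ is the empty set,
faces $F$ have $\#F = d-1$, and elements $K,L$ have cardinality $d$. In the proofs below,
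``face'' means ``face containing $\ba$''. We abbreviate $S+j \eq S \cup \{j\}$ for
$j \notin S$, and $S-j \eq S \setminus \{j\}$ for $j \in S$.

For $S \in \Sigma$, we let
\begin{equation*}
\R_+^S \eq \{y \in [0,\infty)^J \; | \; y_j = 0 \ \forall j \notin S\},
\qquad
\widehat S \eq \{y \in \R_+^S \; | \; |y|_1 \leq 1\},
\end{equation*}
where $|y|_1 \eq \sum_j y_j$. Integration over $\R_+^\emptyset$ is evaluation at $0$. We write
$y_S$ for the vector obtained from $y$ by setting to zero the coordinates outside $S$, and
\begin{equation*}
\rho_S = \rho_S(y) \eq |y|_1-|y_S|_1.
\end{equation*}

The coordinates $y_j \eq \psi_j(\bx)$ map each element $K$ affinely onto $\hK$, and these maps
agree on shared faces. We transport scalar functions by composition, and vector fields by the
Piola map that preserves the integrals $(\bzeta,\grad v)_K$. Polynomial degrees are unchanged.
Up to factors $C$, each norm is multiplied by a power of $\ha$ that is the same on all
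elements. It is thus enough to argue in the coordinates $y$, where we keep the same names for
all functions.

\subsubsection{Paths}

If $S+j \in \Sigma$, then $N_{S+j}$ is a node of $\LD_S$. We fix a monotone path
\begin{equation*}
\pi_{S,j} = (L_0,F_1,L_1,\dots,F_k,L_k), \qquad L_0 = N_{S+j}, \quad L_k = N_S,
\end{equation*}
in $\LD_S$. Its elements and faces all contain $S$. Only its last node can be $\KD$, and $k=0$
if $N_{S+j} = \KD$. Since $N_{S+j}$ maximizes $\beta$ over $\LD_{S+j}$,
\begin{equation}
\label{eq_monotone}
\beta_L \geq \beta_K
\quad \text{for all nodes $L$ of $\pi_{S,j}$ and all elements $K \supset S+j$.}
\end{equation}

\subsubsection{Averages on cubes}

We fix a function $\theta \in C^\infty_{\rm c}((0,1/d))$ with integral one, extended by zero.
For an element $L$, $y \in \R_+^L$ and $t > 0$ with $|y|_1+t \leq 1$, the cube
$B_L(y,t) \eq y+(0,t/d)^L$ lies in $\hL$, and we set
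\begin{equation*}
\CM_L g(y,t) \eq t^{-d}\int_{B_L(y,t)} |g|.
\end{equation*}
If $K$ and $L$ are elements that contain $S$ and $\#S < d$, then
\begin{equation}
\label{eq_maximal}
\int_{\hK} \CM_L g(y_S,\rho_S(y))^2 \, dy \leq C\|g\|_{\hL}^2
\qquad \forall g \in L^2(\hL).
\end{equation}
To see this, identify $\hL$ with $\hK$ by a bijection of the coordinates that fixes $S$, and
extend $g$ by zero. The cube $B_L(y_S,\rho_S)$ then lies in the Euclidean ball with center $y$
and radius $2\rho_S$. Hence $\CM_L g(y_S,\rho_S)$ is at most $C$ times the Hardy--Littlewood
maximal function of $g$ at $y$, and the maximal operator is bounded on $L^2(\R^d)$.

\subsection{Lifting of jumps}

\begin{theorem}[Lifting of jumps]
\label{theorem_jumps}
Let $n \geq 0$, and let $w \in \CP_n(\CTa)$ satisfy $(\jmp{w},1)_F = 0$ on all interior and
Dirichlet faces containing $\ba$. There is $c \in \CP_n(\CTa)$ such that
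$w-c \in H^1_{\rm D}(\CTa)$ and
\begin{equation}
\label{eq_jumps}
\|\grad_h c\|_{\beta,\oma}+\ha^{-1}\|c\|_{\beta,\oma}
\leq
C\|\grad_h(w-v)\|_{\beta,\oma}
\qquad \forall v \in H^1_{\rm D}(\CTa).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: construction.}
For $z \in H^1(\CTa)$, let $z_L$ be its restriction to the element $L$, and $z_{\KD} \eq 0$.
If the face $F$ is an edge of $\LD$ incident to the node $L$, we set
\begin{equation*}
m_{L,F}z(y,t) \eq \int_{\R_+^F} z_L(y+t\xi)\prod_{j \in F}\theta(\xi_j) \, d\xi,
\qquad y \in \R_+^F, \quad t > 0, \quad |y|_1+t \leq 1.
\end{equation*}
We add up the averaged jumps of $w$ along $\pi_{S,j}$:
\begin{equation}
\label{eq_definition_gamma}
\gamma_{S,j}(y,t) \eq \sum_{l=1}^k \left (m_{L_{l-1},F_l}w-m_{L_l,F_l}w\right )(y,t),
\qquad y \in \R_+^S.
\end{equation}
This is a polynomial of total degree at most $n$ in $(y,t)$. At $t=0$ the sum telescopes:
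\begin{equation}
\label{eq_gamma_zero}
\gamma_{S,j}(y,0) = w_{N_{S+j}}(y)-w_{N_S}(y).
\end{equation}
In the interior of $\hK$, we define
\begin{equation}
\label{eq_definition_c}
c_K(y)
\eq
\sum_{j \in K} \; \sum_{T \subset S \subset K-j}
(-1)^{\#(S \setminus T)} \frac{y_j}{\rho_T} \gamma_{S,j}(y_T,\rho_T),
\end{equation}
where the inner sum runs over both $S$ and $T$.

\emph{Step 2: $c_K$ is a polynomial.}
For $T \subsetneq K$ and $j \in K \setminus T$, let
\begin{equation*}
\Gamma_{T,j} \eq \sum_{S: \; T \subset S \subset K-j} (-1)^{\#(S \setminus T)}\gamma_{S,j}.
\end{equation*}
Pick an index $j_T \in K \setminus T$. Since $\sum_{j \in K \setminus T} y_j = \rho_T$ on
$\hK$, we have
\begin{equation}
\label{eq_c_grouped}
c_K(y)
=
\sum_{T \subsetneq K}
\bigg \{
\Gamma_{T,j_T}(y_T,\rho_T)
+
\sum_{j \in K \setminus T} \frac{y_j}{\rho_T}(\Gamma_{T,j}-\Gamma_{T,j_T})(y_T,\rho_T)
\bigg \}.
\end{equation}
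For any family of numbers $(b_S)$, the quantity
\begin{equation}
\label{eq_alternating}
\sum_{S: \; T \subset S \subset K-j} (-1)^{\#(S \setminus T)}(b_{S+j}-b_S)
=
-\sum_{S: \; T \subset S \subset K} (-1)^{\#(S \setminus T)} b_S
\end{equation}
does not depend on $j \in K \setminus T$. Taking $b_S = w_{N_S}(y_T)$ and
using~\eqref{eq_gamma_zero}, we see that the polynomial $(\Gamma_{T,j}-\Gamma_{T,j_T})(y_T,t)$
is divisible by $t$. By~\eqref{eq_c_grouped}, $c_K$ is a polynomial of degree at most $n$.

\emph{Step 3: jumps.}
Let $F = K-i$, and let $y$ tend to a point in the relative interior of $\hF$. We sort the terms
of~\eqref{eq_definition_c} into three groups.

If $j = i$, then $y_i/\rho_T$ tends to zero unless $T = S = F$, in which case it equals one.
This group contributes $\gamma_{F,i}(y,0) = w_K(y)-w_{N_F}(y)$.

If $j \neq i$ and $i \in S$, we pair each $T \not\ni i$ with $T+i$. In the limit,
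$y_{T+i} = y_T$ and $\rho_{T+i} = \rho_T \geq y_j > 0$, so the two terms cancel.

The remaining terms have $S+j \subset F$. Their sum is a function $e_F$ on $\hF$ that does not
depend on the element $K \supset F$.

Hence $w_K-c_K = w_{N_F}-e_F$ on $\hF$, and $w-c$ has no jump if $F$ is an interior face. If
$F$ is a Dirichlet face, then $N_S = \KD$ for all $S \subset F$, so that $w_{N_F} = e_F = 0$.
This shows that $w-c \in H^1_{\rm D}(\CTa)$.

\emph{Step 4: bound on the gradient.}
Let $v \in H^1_{\rm D}(\CTa)$ and $z \eq w-v$. Since~\eqref{eq_definition_gamma} only involves
jumps, we may replace $w$ by $z$ there. Let $\overline z_L(y,t)$ be the mean of $z_L$ on
$B \eq B_L(y,t)$, with $\overline z_{\KD} \eq 0$. The $W^{1,1}$ trace and Poincar\'e
inequalities on a cube give the scale-invariant bound
\begin{equation*}
\int_{\partial B} |z_L-\overline z_L| \leq C\int_B |\grad z_L|.
\end{equation*}
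Now $m_{L,F}z(y,t)$ is the integral of $z_L$ on one facet of $B$ against the kernel
$t^{1-d}\prod_{j \in F}\theta((x_j-y_j)/t)$. This kernel has integral one and is bounded by
$Ct^{1-d}$. Its first derivatives in $y$ and $t$ have integral zero and are bounded by
$Ct^{-d}$. Therefore, at $(y,t)$,
\begin{equation*}
|m_{L,F}z-\overline z_L| \leq Ct\,\CM_L(\grad z),
\qquad
|\nabla_{y,t}\,m_{L,F}z| \leq C\CM_L(\grad z).
\end{equation*}
Summing along the path, we get
\begin{equation}
\label{eq_gamma_bound}
|\nabla_{y,t}\,\gamma_{S,j}|
+
t^{-1}|\gamma_{S,j}-(\overline z_{N_{S+j}}-\overline z_{N_S})|
\leq
C\sum_{L} \CM_L(\grad z),
\end{equation}
where $L$ runs over the elements of $\pi_{S,j}$.

We apply~\eqref{eq_alternating} again, this time with $b_S = \overline z_{N_S}(y_T,t)$. Together
with~\eqref{eq_gamma_bound} and~\eqref{eq_monotone}, it shows that, at $(y_T,t)$,
\begin{equation*}
|\nabla_{y,t}\,\Gamma_{T,j}|+t^{-1}|\Gamma_{T,j}-\Gamma_{T,j_T}|
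\leq
C\sum_{L \supset T, \; \beta_L \geq \beta_K} \CM_L(\grad z).
\end{equation*}
Since $0 \leq y_j/\rho_T \leq 1$ and $|\grad(y_j/\rho_T)| \leq C/\rho_T$,
differentiating~\eqref{eq_c_grouped} yields
\begin{equation*}
|\grad c_K(y)|
\leq
C\sum_{T \subsetneq K} \; \sum_{L \supset T, \; \beta_L \geq \beta_K}
\CM_L(\grad z)(y_T,\rho_T).
\end{equation*}
By~\eqref{eq_maximal}, it follows that
\begin{equation}
\label{eq_c_element}
\|\grad c_K\|_{\hK} \leq C\sum_{L: \; \beta_L \geq \beta_K} \|\grad z\|_{\hL}.
\end{equation}

\emph{Step 5: bound on $c$.}
On each face $F_l$ of a path, $\jmp{z} = \jmp{w}$ has zero mean. By the trace and Poincar\'e
inequalities, its $L^1$ norm is bounded by $C$ times the $L^2$ norm of $\grad_h z$ on the
adjacent elements. On the set $U \eq \{y \in \hK \; | \; y_j > 1/(2d) \ \forall j \in K\}$, we
have $\rho_T > 1/(2d)$ for all $T \subsetneq K$, so all the kernels entering
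\eqref{eq_definition_c} are bounded by $C$. Thus $\sup_U |c_K|$ is bounded by the right-hand
side of~\eqref{eq_c_element}. As $U$ has positive measure, the Poincar\'e inequality gives the
same bound for $\|c_K\|_{\hK}$. We multiply both bounds by $\beta_K^{1/2}$, sum over $K$ and
scale back to obtain~\eqref{eq_jumps}.
\end{proof}

\subsection{Lifting of face residuals}

The second lifting treats a functional carried by the faces. At each scale $t$, we distribute
it among the subsimplices $S$ and spread the share of $S$ inside the root $N_S$. The lifting
records how mass moves as $t$ grows from $0$ to $1$.

\begin{theorem}[Lifting of face residuals]
\label{theorem_residuals}
Let $n \geq 0$ and $\bzeta \in \BL^2(\oma)$. Assume that there are polynomials $r_F$ of degree
at most $n$ on the faces $F$ containing $\ba$ such that
\begin{equation}
\label{eq_face_residual}
(\bzeta,\grad v)_{\oma} = \sum_F (r_F,v)_F \qquad \forall v \in V^{\ba}.
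\end{equation}
Then there is $\bchi \in \BCP_n(\CTa)$ such that
\begin{equation}
\label{eq_residuals}
(\bchi,\grad v)_{\oma} = (\bzeta,\grad v)_{\oma} \quad \forall v \in V^{\ba},
\qquad
\|\bchi\|_{\beta^{-1},\oma} \leq C\|\bzeta\|_{\beta^{-1},\oma}.
\end{equation}
\end{theorem}

\begin{proof}
In the patch coordinates, we absorb the surface Jacobians in the $r_F$, and we take $r_F = 0$
on Dirichlet faces. We extend each $r_F$ as a polynomial to $\R_+^F$, and each $v \in V^{\ba}$
by zero to the orthants $\R_+^K$. The functional
\begin{equation*}
R(v) \eq \sum_F \int_{\R_+^F} r_F v
\end{equation*}
is then defined for compactly supported $v$, and it agrees with~\eqref{eq_face_residual} on
$V^{\ba}$. Let $\Sigma'$ be the family of $S \in \Sigma$ with $\#S < d$. Given $S \in \Sigma'$,
we always write $m \eq d-\#S \geq 1$.

\emph{Step 1: moments of the residual.}
For $t > 0$, set
\begin{equation*}
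\theta_t(s) \eq \frac{1}{t}\theta\left (\frac{s}{t}\right ),
\qquad
\vartheta_t(s) \eq \frac{s}{t^2}\theta\left (\frac{s}{t}\right ),
\qquad
b_t(s) \eq \int_{s/t}^\infty \theta,
\end{equation*}
so that $\partial_t\theta_t = -\vartheta_t'$, $\partial_t b_t = \vartheta_t$ and $b_t(0) = 1$.
For $S \in \Sigma$ and $y \in \R_+^S$, consider the function
\begin{equation*}
\Theta_S(x) \eq \prod_{j \in S}\theta_t(x_j-y_j)\prod_{j \in J \setminus S} b_t(x_j).
\end{equation*}
For $i \in S$, let $\Theta_{S,i}$ be the same product with $\vartheta_t(x_i-y_i)$ in place of
$\theta_t(x_i-y_i)$. Both functions vanish unless $x_j > 0$ for all $j \in S$. They therefore
vanish on the faces and elements that do not contain $S$. We define
\begin{equation*}
P_S(y,t) \eq R(\Theta_S), \qquad Q_{S,i}(y,t) \eq R(\Theta_{S,i}).
\end{equation*}
These are zero if $S$ is an element. If $S \in \Sigma'$, the substitution $x = y+t\xi$ on each
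face $F \supset S$ gives
\begin{equation*}
P_S = t^{m-1}\widetilde P_S, \qquad Q_{S,i} = t^{m-1}\widetilde Q_{S,i},
\end{equation*}
where $\widetilde P_S$ and $\widetilde Q_{S,i}$ are polynomials of total degree at most $n$ in
$(y,t)$. For a face, $\widetilde P_F(y,0) = r_F(y)$. Differentiating $\Theta_S$ in $t$, we
obtain the balance law
\begin{equation}
\label{eq_balance}
\partial_t P_S
=
\sum_{i \in S}\partial_{y_i}Q_{S,i}+\sum_{j: \; S+j \in \Sigma'} Q_{S+j,j}
\qquad \text{on } \R_+^S.
\end{equation}

Suppose that $N_S \neq \KD$ and $|y|_1+t \leq 1$. Then $\Theta_S$ and $\Theta_{S,i}$ vanish on
all Dirichlet faces and are supported in the closures of the cubes $B_L(y,t)$, $L \supset S$.
They thus belong to $V^{\ba}$. Their gradients are bounded by $Ct^{-\#S-1}$, so
that~\eqref{eq_face_residual} gives
\begin{equation}
\label{eq_moment_bound}
|\widetilde P_S(y,t)|+|\widetilde Q_{S,i}(y,t)| \leq C\sum_{L \supset S}\CM_L\bzeta(y,t).
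\end{equation}

\emph{Step 2: transverse averages of a test function.}
Fix a smooth function $k_0$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and let
$k_l \eq -k_{l-1}'$ for $l \geq 1$. The functions $k_l$, $l \geq 1$, are supported in $[1,2]$.
Moreover, $\int k_1 = 1$, and $\int k_l = 0$ for $l \geq 2$.

Let $v \in V^{\ba}$. If $U$ is an element or a face, $S \subset U$ and
$l \eq \#(U \setminus S) \geq 1$, we set
\begin{equation*}
I_S^U v(y,t)
\eq
\int_{\R_+^{U \setminus S}} t^{-l}k_l\left (\frac{|y'|_1}{t}\right ) v(y+y') \, dy',
\qquad y \in \R_+^S.
\end{equation*}
We also set $I_S^{\KD}v \eq 0$ and $I_S \eq I_S^{N_S}$. For an element $K \supset S$, the
substitution $y' = t\xi$ shows that
\begin{equation}
\label{eq_I_derivative}
\partial_t I_S^K v
=
\sum_{i \in K \setminus S}\int_{\R_+^{K \setminus S}}
t^{-m}k_m\left (\frac{|y'|_1}{t}\right )\frac{y_i'}{t}\,\partial_i v(y+y') \, dy'.
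\end{equation}
If $m \geq 2$ and $i \in K \setminus S$, integration by parts in $y_i'$ gives
\begin{equation}
\label{eq_I_face}
I_S^K v-I_S^{K-i}v
=
\int_{\R_+^{K \setminus S}}
t^{1-m}k_{m-1}\left (\frac{|y'|_1}{t}\right )\partial_i v(y+y') \, dy',
\end{equation}
and the definition gives
\begin{equation}
\label{eq_I_restriction}
I_{S+i}^K v = I_S^{K-i}v \qquad \text{on } \R_+^S.
\end{equation}

\emph{Step 3: a representation of $R$.}
Consider
\begin{equation*}
\Phi(t) \eq \sum_{S \in \Sigma'}\int_{\R_+^S} P_S(y,t)\,I_S v(y,t) \, dy.
\end{equation*}
We have $\Phi(1) = 0$, because $v$ vanishes where $|y|_1 \geq 1$. The functions $I_S v$ are
bounded uniformly in $t$ and supported in $\widehat S$. As $t \to 0$, the terms with $m \geq 2$
thus tend to zero. For a face $F$ that is not Dirichlet, $P_F \to r_F$ and $I_F v \to v$.
Hence $\Phi(t) \to R(v)$, and
\begin{equation}
\label{eq_R_integral}
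R(v) = -\int_0^1 \Phi'(t) \, dt.
\end{equation}
To compute $\Phi'$, we insert~\eqref{eq_balance} and integrate the terms
$\partial_{y_i}Q_{S,i}$ by parts. This produces boundary terms on $\R_+^{S-i}$, which we
combine with the last sum in~\eqref{eq_balance}. The result is
\begin{multline}
\label{eq_Phi_derivative}
\Phi'(t)
=
\sum_{S \in \Sigma'}\int_{\R_+^S}
\Big (P_S\,\partial_t I_S v-\sum_{i \in S} Q_{S,i}\,I_S(\partial_i v)\Big )
\\
+
\sum_{(S,j): \; S+j \in \Sigma'}\int_{\R_+^S} Q_{S+j,j}\,(I_S v-I_{S+j}v).
\end{multline}
In the first sum, the terms with $N_S = \KD$ vanish. In the second, the terms with
$N_{S+j} = \KD$ vanish, since then $N_S = \KD$ too.

For the other terms of the second sum, we have $m \geq 2$, and we follow the path $\pi_{S,j}$.
By~\eqref{eq_I_restriction}, the sequence
\begin{equation*}
I_S^{L_0-j}v, \quad I_S^{L_0}v, \quad I_S^{F_1}v, \quad I_S^{L_1}v, \quad \dots, \quad
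I_S^{F_k}v, \quad I_S^{L_k}v
\end{equation*}
starts at $I_{S+j}v$ and ends at $I_S v$. If $L_k = \KD$, then $F_k$ is a Dirichlet face and
the last two entries are both zero. Every other difference of consecutive entries is, up to
sign, of the form~\eqref{eq_I_face}, with $K$ an element of $\pi_{S,j}$.

We now insert~\eqref{eq_I_derivative} and~\eqref{eq_I_face} in~\eqref{eq_Phi_derivative}, and
integrate first in $t$ in~\eqref{eq_R_integral}. This writes $R(v)$ as a sum of at most $C$
terms $\pm\int_{\hK} g\,\partial_i v$. With $\rho \eq \rho_S(y)$, each coefficient $g$ has one
of the three forms
\begin{subequations}
\label{eq_g}
\begin{align}
\label{eq_g1}
g(y) &= \int_0^1 \frac{y_i}{t}k_m\left (\frac{\rho}{t}\right )\widetilde P_S(y_S,t)\frac{dt}{t},
&& K = N_S, \quad i \in K \setminus S,
\\
\label{eq_g2}
g(y) &= \int_0^1 k_m\left (\frac{\rho}{t}\right )\widetilde Q_{S,i}(y_S,t)\frac{dt}{t},
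&& K = N_S, \quad i \in S,
\\
\label{eq_g3}
g(y) &= \int_0^1 k_{m-1}\left (\frac{\rho}{t}\right )\widetilde Q_{S+j,j}(y_S,t)\frac{dt}{t},
&& K \in \pi_{S,j}, \quad N_{S+j} \neq \KD, \quad m \geq 2.
\end{align}
\end{subequations}
For $y \in \hK$, we have $\rho \leq 1$, and only $t \in [\rho/2,\rho]$ contributes. The
integrals of the absolute values are thus bounded on $\hK$, which justifies the exchange of
integrals. The functions $g$ do not depend on $v$. We collect them into a field $\bchi$, which
satisfies the identity in~\eqref{eq_residuals}.

\emph{Step 4: $\bchi$ is piecewise polynomial.}
We substitute $t = \rho/s$. Then~\eqref{eq_g2} and~\eqref{eq_g3} take the form
$\int_1^2 k_l(s)\widetilde Q(y_S,\rho/s)\,ds/s$. This is a polynomial of degree at most $n$,
because $\rho$ is linear in $y$. Formula~\eqref{eq_g1} becomes
\begin{equation*}
g(y) = \frac{y_i}{\rho}\int_1^2 k_m(s)\widetilde P_S(y_S,\rho/s) \, ds.
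\end{equation*}
If $m = 1$, then $y_i = \rho$. If $m \geq 2$, then $\int k_m = 0$, so the integral is a
polynomial divisible by $\rho$. In both cases, $g$ has degree at most $n$.

\emph{Step 5: stability.}
For $y \in \hK$ and $t \in [\rho/2,\rho]$, we have $|y_S|_1+t \leq 1$. We can thus
use~\eqref{eq_moment_bound}, for $S$ in~\eqref{eq_g1} and~\eqref{eq_g2}, and for $S+j$
in~\eqref{eq_g3}. We find
\begin{equation*}
|g(y)| \leq C\sum_L \CM_L\bzeta(y_S,\rho_S).
\end{equation*}
In the first two cases, $L$ runs over the elements containing $S$, and $\beta_L \leq \beta_K$
because $K = N_S$. In the third case, $L$ runs over the elements containing $S+j$, and
$\beta_L \leq \beta_K$ by~\eqref{eq_monotone}. Hence~\eqref{eq_maximal} gives
\begin{equation*}
\|\bchi\|_{\hK} \leq C\sum_{L: \; \beta_L \leq \beta_K}\|\bzeta\|_{\hL}.
\end{equation*}
Multiplying by $\beta_K^{-1/2}$ and summing over $K$ completes the proof.
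\end{proof}

\section{Fully-equilibrated estimators}
\label{section_equilibrated}

We now select $s^{\ba}$ and $\bsig$ in Theorem~\ref{theorem_upper} by local minimization. The
liftings of Section~\ref{section_liftings} only serve as competitors in these problems. Neither
they nor the weights $\beta$ have to be computed.

\subsection{Tools}

\subsubsection{Regularized Poincar\'e operators}

Let $\hK$ be the unit simplex, and let $\varphi$ be a smooth function with integral one
supported in a ball inside $\hK$. Costabel and McIntosh~\cite[Section 3]{costabel_mcintosh}
prove, in every dimension, that the operators
\begin{align*}
\mathcal R_1\bg(\bx)
&\eq
\int \varphi(\bz)\,(\bx-\bz) \cdot \int_0^1 \bg(\bz+t(\bx-\bz)) \, dt \, d\bz,
\\
\mathcal R_d g(\bx)
&\eq
\int \varphi(\bz)\,(\bx-\bz)\int_0^1 t^{d-1}g(\bz+t(\bx-\bz)) \, dt \, d\bz
\end{align*}
are bounded from $\BL^2(\hK)$ to $H^1(\hK)$ and from $H^{-1}(\hK)$ to $\BL^2(\hK)$,
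respectively, and that $\grad\mathcal R_1\grad v = \grad v$ and $\div\mathcal R_d g = g$. The
formulas show that $\mathcal R_1$ maps $\BCP_q$ into $\CP_{q+1}$ and that $\mathcal R_d$ maps
$\CP_q$ into $\RT_{q+1}$.

\begin{lemma}[Element-wise potentials]
\label{lemma_poincare}
Let $K \in \CT_h$ and $q \geq 0$.
(i) If $\GRAD \in \BCP_q(K)$ and $w \in \CP_{q+1}(K)$ solves~\eqref{eq_w_gradient}, then
$\|\GRAD-\grad w\|_K \leq C\|\GRAD-\grad v\|_K$ for all $v \in H^1(K)$.
(ii) If $\bzeta \in \BL^2(K)$ and $\div\bzeta \in \CP_q(K)$, there is
$\btau \in \RT_{q+1}(K)$ with $\div\btau = \div\bzeta$ and $\|\btau\|_K \leq C\|\bzeta\|_K$.
\end{lemma}

\begin{proof}
Since $w$ minimizes $\|\GRAD-\grad w\|_K$, both statements ask for one suitable polynomial. By
the covariant and contravariant Piola maps, we may look for it on $\hK$. For (i), we have
$\GRAD-\grad\mathcal R_1\GRAD = (\operatorname{Id}-\grad\mathcal R_1)(\GRAD-\grad v)$. For
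(ii), we take $\btau \eq \mathcal R_d\div\bzeta$.
\end{proof}

\subsubsection{Local finite element spaces}

Given $q \geq 0$, we let $V_h^{\ba} \eq \CP_{q+2}(\CTa) \cap V^{\ba}$. The space $\BW_h^{\ba}$
consists of the fields in $\RT_{q+2}(\CTa)$ whose normal component is continuous across the
interior faces containing $\ba$, and zero on the Neumann faces and on the faces opposite to
$\ba$. Extension by zero embeds $\BW_h^{\ba}$ in $\BH_{\GN}(\ddiv,\Omega)$.

\begin{lemma}[Weighted right inverse of the divergence]
\label{lemma_divergence}
Let $\beta$ be quasi-monotone on $\CTa$ and $g \in \CP_{q+1}(\CTa)$. If $\ba$ lies on no
Dirichlet face, assume that $(g,1)_{\oma} = 0$. Then there is $\bdel \in \BW_h^{\ba}$ with
$\div\bdel = g$ and $\|\bdel\|_{\beta^{-1},\oma} \leq C\ha\|g\|_{\beta^{-1},\oma}$.
\end{lemma}

\begin{proof}
For $K \in \CTa$, let $\bxi_K \in \BW_h^{\ba}$ be the unit flow along a monotone path from $K$
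to the root of $\LD_{\ba}$. By scaling and monotonicity,
$\|\bxi_K\|_{\beta^{-1},\oma} \leq C\beta_K^{-1/2}\ha^{1-d/2}$. The field
$\sum_K (g,1)_K\,\bxi_K$ therefore satisfies the required bound, and its divergence is
$\Pi_0 g$. On each element, we add the field given by Lemma~\ref{lemma_legendre}(ii) for
$g-\Pi_0 g$.
\end{proof}

\subsection{Potential reconstruction}

Let $\GRAD \in \BCP_q(\CT_h)$ satisfy~\eqref{eq_orthogonality}, and let $w$ and $\GRAD^{\ba}$
be given by~\eqref{eq_w} and~\eqref{eq_Ga}. We define
\begin{equation}
\label{eq_potential}
s_h^{\ba} \eq \arg\min_{s \in V_h^{\ba}}\|\GRAD^{\ba}-\grad s\|_{\AAA,\oma},
\qquad
s_h \eq \sum_{\ba \in \CV_h} s_h^{\ba} \in H^1_{\GD}(\Omega).
\end{equation}

\begin{remark}[Locality]
\label{remark_locality}
Since $\LD_{\ba}$ is connected, the conditions~\eqref{eq_w} on the elements and faces
containing $\ba$ determine $w$ on $\oma$ if $\ba$ lies on a Dirichlet face. Otherwise they
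determine it up to a constant $\lambda$. In that case $\pa \in V_h^{\ba}$, and adding $\lambda$
to $w$ adds $\lambda\grad\pa$ to both $\GRAD^{\ba}$ and $\grad s_h^{\ba}$. The field
$\GRAD^{\ba}-\grad s_h^{\ba}$ can thus be computed from the restrictions of $\GRAD$ and $\AAA$
to $\oma$. The global function $w$ is never needed to evaluate the estimator.
\end{remark}

We compare the local contributions with the local distances to gradients,
\begin{equation*}
E_{\ba}(\GRAD) \eq \min_{v \in H^1_{\rm D}(\CTa)}\|\GRAD-\grad v\|_{\AAA,\oma}
\leq
\|\grad u-\GRAD\|_{\AAA,\oma}.
\end{equation*}
The next result does not require $\AAA$ to be piecewise polynomial.

\begin{theorem}[Efficiency of the potential]
\label{theorem_potential}
Let $q \geq 0$, and let $\GRAD \in \BCP_q(\CT_h)$ satisfy~\eqref{eq_orthogonality}. For all
$\ba \in \CV_h$,
\begin{equation}
\label{eq_potential_efficiency}
\|\GRAD^{\ba}-\grad s_h^{\ba}\|_{\AAA,\oma} \leq C\mu_{\ba}^{1/2}E_{\ba}(\GRAD).
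\end{equation}
\end{theorem}

\begin{proof}
Let $(\beta,\mu)$ be admissible at $\ba$, and let $v \in H^1_{\rm D}(\CTa)$. By
Lemma~\ref{lemma_poincare}(i) and the triangle inequality,
\begin{equation*}
\|\GRAD-\grad_h w\|_{\beta,\oma}+\|\grad_h(w-v)\|_{\beta,\oma}
\leq
C\|\GRAD-\grad v\|_{\beta,\oma}.
\end{equation*}
Thanks to~\eqref{eq_w_jumps}, Theorem~\ref{theorem_jumps} applies to $w$ with $n = q+1$ and
provides a function $c$. Then $s \eq \pa(w-c)$ belongs to $V_h^{\ba}$, and
\begin{equation*}
\GRAD^{\ba}-\grad s = \pa(\GRAD-\grad_h w)+\pa\grad_h c+c\grad\pa.
\end{equation*}
Using~\eqref{eq_admissible} and~\eqref{eq_jumps}, we obtain
\begin{equation*}
\|\GRAD^{\ba}-\grad s_h^{\ba}\|_{\AAA,\oma}
\leq
\mu^{1/2}\|\GRAD^{\ba}-\grad s\|_{\beta,\oma}
\leq
C\mu^{1/2}\|\GRAD-\grad v\|_{\beta,\oma}
\leq
C\mu^{1/2}\|\GRAD-\grad v\|_{\AAA,\oma}.
\end{equation*}
It remains to take the infimum over $v$ and $(\beta,\mu)$.
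\end{proof}

Because the constant does not depend on $q$, we also get a local counterpart
of~\eqref{eq_gamma_intro} for general fields.

\begin{corollary}[Localization of the non-conformity]
\label{corollary_localization}
For all $\GRAD \in \BL^2(\Omega)$ satisfying~\eqref{eq_orthogonality},
\begin{equation*}
\frac{1}{d+1}\sum_{\ba \in \CV_h} E_{\ba}(\GRAD)^2
\leq
\min_{s \in H^1_{\GD}(\Omega)}\|\GRAD-\grad s\|_{\AAA,\Omega}^2
\leq
C\sum_{\ba \in \CV_h}\mu_{\ba}E_{\ba}(\GRAD)^2.
\end{equation*}
\end{corollary}

\begin{proof}
Each element belongs to $d+1$ patches, which gives the first inequality. For piecewise
polynomial fields, the second follows from~\eqref{eq_potential_efficiency} with $s = s_h$. In
general, the component-wise projections $\Pi_q\GRAD$ satisfy~\eqref{eq_orthogonality}, and we
let $q \to \infty$.
\end{proof}

\subsection{Flux reconstruction}

Assume now that $\AAA$ is piecewise constant, that $q \geq 1$, and that
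$\GRAD \in \BCP_q(\CT_h)$ satisfies~\eqref{eq_galerkin}. With $f_h \eq \Pi_q f$, we define
\begin{equation}
\label{eq_flux}
\bsig_h^{\ba}
\eq
\arg\min_{\substack{\bsig \in \BW_h^{\ba} \\ \div\bsig = \pa f_h-\grad\pa \cdot \AAA\GRAD}}
\|\bsig+\pa\AAA\GRAD\|_{\AAA^{-1},\oma},
\qquad
\bsig_h \eq \sum_{\ba \in \CV_h}\bsig_h^{\ba}.
\end{equation}
For a union $U$ of elements, we abbreviate
\begin{equation*}
e(U)^2 \eq \|\grad u-\GRAD\|_{\AAA,U}^2+\sum_{K \subset \overline U}\osc_{K,q}^2.
\end{equation*}

\begin{theorem}[Efficiency of the flux]
\label{theorem_flux}
The problems in~\eqref{eq_flux} are well-posed, and $\bsig_h \in \BH_{\GN}(\ddiv,\Omega)$
satisfies $\div\bsig_h = f_h$. For all $\ba \in \CV_h$,
\begin{equation}
\label{eq_flux_efficiency}
\|\bsig_h^{\ba}+\pa\AAA\GRAD\|_{\AAA^{-1},\oma} \leq C\mu_{\ba}^{1/2}e(\oma).
\end{equation}
\end{theorem}

\begin{proof}
Let $(\beta,\mu)$ be admissible at $\ba$. We construct one field that satisfies the constraint
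in~\eqref{eq_flux} and the bound. Well-posedness then follows from strict convexity, and
$\div\bsig_h = f_h$ from the partition of unity.

By Lemma~\ref{lemma_legendre}(i) and the Riesz theorem, each element carries a field $\bzeta_0$
with $(\bzeta_0,\grad v)_K = (f-f_h,v)_K$ for all $v \in H^1(K)$ and
$\|\bzeta_0\|_{\AAA^{-1},K} \leq \osc_{K,q}$. The field
$\bzeta \eq \AAA(\GRAD-\grad u)+\bzeta_0$ then satisfies
\begin{equation}
\label{eq_zeta}
(\bzeta,\grad v)_{\oma} = (\AAA\GRAD,\grad v)_{\oma}-(f_h,v)_{\oma}
\qquad \forall v \in V^{\ba}
\end{equation}
and, by~\eqref{eq_admissible},
\begin{equation}
\label{eq_zeta_bound}
\|\bzeta\|_{\beta^{-1},\oma} \leq \mu^{1/2}\|\bzeta\|_{\AAA^{-1},\oma} \leq C\mu^{1/2}e(\oma).
\end{equation}

On each element, \eqref{eq_zeta} shows that $\div\bzeta = \div(\AAA\GRAD)+f_h \in \CP_q(K)$.
Let $\btau \in \RT_{q+1}(\CTa)$ be given by Lemma~\ref{lemma_poincare}(ii). Integrating by
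parts in~\eqref{eq_zeta}, we find
\begin{equation*}
(\bzeta-\btau,\grad v)_{\oma}
=
\sum_{K \in \CTa}((\AAA\GRAD-\btau) \cdot \bn_K,v)_{\partial K}
\qquad \forall v \in V^{\ba}.
\end{equation*}
Theorem~\ref{theorem_residuals} therefore applies to $\bzeta-\btau$ with $n = q$ and provides
a field $\bchi$. The sum $\bzeta_h \eq \btau+\bchi \in \RT_{q+1}(\CTa)$
satisfies~\eqref{eq_zeta} in place of $\bzeta$, and
\begin{equation*}
\|\bzeta_h\|_{\beta^{-1},\oma} \leq C\|\bzeta\|_{\beta^{-1},\oma}.
\end{equation*}

Since $\bzeta_h-\AAA\GRAD$ is piecewise polynomial, \eqref{eq_zeta} means that its divergence
is $f_h$ in each element, and that its normal jump vanishes on the interior and Neumann faces
containing $\ba$. Hence $\pa(\bzeta_h-\AAA\GRAD) \in \BW_h^{\ba}$, with divergence
\begin{equation*}
\pa f_h-\grad\pa \cdot \AAA\GRAD+g,
\qquad
g \eq \grad\pa \cdot \bzeta_h \in \CP_{q+1}(\CTa).
\end{equation*}
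If $\ba$ lies on no Dirichlet face, then $\pa \in V^{\ba}$, and
\begin{equation*}
(g,1)_{\oma} = (\AAA\GRAD,\grad\pa)_{\oma}-(f_h,\pa)_{\oma} = 0
\end{equation*}
by~\eqref{eq_galerkin}, because $q \geq 1$. Let $\bdel$ be given by
Lemma~\ref{lemma_divergence} for this $g$. The field $\bsig \eq \pa(\bzeta_h-\AAA\GRAD)-\bdel$
satisfies the constraint in~\eqref{eq_flux}, and
\begin{equation*}
\|\bsig+\pa\AAA\GRAD\|_{\AAA^{-1},\oma}
\leq
\|\pa\bzeta_h-\bdel\|_{\beta^{-1},\oma}
\leq
C\|\bzeta_h\|_{\beta^{-1},\oma}
\leq
C\|\bzeta\|_{\beta^{-1},\oma}.
\end{equation*}
We conclude by using~\eqref{eq_zeta_bound} and taking the infimum over $(\beta,\mu)$.
\end{proof}

\subsection{A posteriori error estimates}

With $s_h$ from~\eqref{eq_potential} and $\bsig_h$ from~\eqref{eq_flux}, the estimator is
\begin{equation*}
\eta_K^2
\eq
\left (\|\bsig_h+\AAA\GRAD\|_{\AAA^{-1},K}+\osc_{K,q}\right )^2+\|\GRAD-\grad s_h\|_{\AAA,K}^2.
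\end{equation*}
By Remark~\ref{remark_locality}, $\eta_K$ depends only on the restrictions of $\GRAD$, $\AAA$
and $f$ to $\omK$. Our main result is the following.

\begin{theorem}[Guaranteed and robust error bounds]
\label{theorem_main}
Let $d \geq 2$ and $q \geq 1$, and let $\AAA$ be piecewise constant. Assume that
$\GRAD \in \BCP_q(\CT_h)$ satisfies~\eqref{eq_orthogonality} and~\eqref{eq_galerkin}. Then
\begin{equation}
\label{eq_main_upper}
\|\grad u-\GRAD\|_{\AAA,\Omega}^2 \leq \sum_{K \in \CT_h}\eta_K^2,
\end{equation}
and, for all $K \in \CT_h$,
\begin{equation}
\label{eq_main_lower}
\eta_K^2
\leq
C\mu_K\bigg (\|\grad u-\GRAD\|_{\AAA,\omK}^2+\sum_{L \subset \overline{\omK}}\osc_{L,q}^2\bigg ).
\end{equation}
The constant $C$ depends only on $d$ and on the shape-regularity of the elements in $\omK$.
\end{theorem}

\begin{proof}
On $K$, we have
\begin{equation*}
\GRAD-\grad s_h = \sum_{\ba \in \CV(K)}(\GRAD^{\ba}-\grad s_h^{\ba}),
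\qquad
\bsig_h+\AAA\GRAD = \sum_{\ba \in \CV(K)}(\bsig_h^{\ba}+\pa\AAA\GRAD).
\end{equation*}
Thus~\eqref{eq_main_upper} is Theorem~\ref{theorem_upper} with $n = q$,
and~\eqref{eq_main_lower} follows from~\eqref{eq_potential_efficiency}
and~\eqref{eq_flux_efficiency}.
\end{proof}

\subsection{Application to the IPDG scheme and to mixed FEM}

\begin{corollary}[Equilibrated estimator for IPDG]
Let $\AAA$ be piecewise constant, and let $u_h$ solve~\eqref{eq_ipdg}.
Then~\eqref{eq_main_upper} and~\eqref{eq_main_lower} hold with $\GRAD = \GRAD_h(u_h)$ and
$q = \max(1,p-1)$. The constant depends neither on $p$ nor on the stabilization.
\end{corollary}

\begin{corollary}[Equilibrated estimator for mixed FEM]
Let $\AAA$ be piecewise constant, and let $s_h$ be given by~\eqref{eq_potential} with
$\GRAD = -\AAA^{-1}\bsig_h^{\rm mix}$ and $q = p$. Then
\begin{equation*}
\|\AAA\grad u+\bsig_h^{\rm mix}\|_{\AAA^{-1},\Omega}^2
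\leq
\sum_{K \in \CT_h}
\left \{\|\AAA\grad s_h+\bsig_h^{\rm mix}\|_{\AAA^{-1},K}^2+\osc_{K,p-1}^2\right \},
\end{equation*}
and, for all $K \in \CT_h$,
\begin{equation*}
\|\AAA\grad s_h+\bsig_h^{\rm mix}\|_{\AAA^{-1},K}
\leq
C\mu_K^{1/2}\|\AAA\grad u+\bsig_h^{\rm mix}\|_{\AAA^{-1},\omK}.
\end{equation*}
\end{corollary}

\begin{proof}[Proof of both corollaries]
The assumptions on $\GRAD$ were checked in Section~\ref{section_schemes}. The first statement
is a case of Theorem~\ref{theorem_main}. For the second, we apply Theorem~\ref{theorem_upper}
with $\bsig = \bsig_h^{\rm mix}$ and $n = p-1$, and then Theorem~\ref{theorem_potential}.
\end{proof}

\begin{remark}[Conforming elements]
If $\GRAD = \grad u_h$ with $u_h \in \CP_{q+1}(\CT_h) \cap H^1_{\GD}(\Omega)$, then
$w = s_h = u_h$. Theorem~\ref{theorem_main} then extends the degree-robustness of flux
equilibration~\cite{braess_pillwein_schoberl,ern_vohralik_2020} to all dimensions, uniformly
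over quasi-monotone coefficients.
\end{remark}

\section{Residual-based estimators}
\label{section_residual}

The efficiency constant obtained with bubble functions for the residual-based estimator
in~\cite[Theorem 4.6]{chaumontfrelet} grows like $p^{3/2}$. For conforming elements in two
dimensions, the rate in~\cite{melenk_wohlmuth} is $p^{1+\varepsilon}$. Our reconstructions
give the rate $p$ for the element terms and $p^{1/2}$ for the face terms, at the price of a
larger patch. We state the result for $\AAA = \III$, and we let $\widetilde\omega_K$ be the
union of the $\omega_L$ over $K$ and its face neighbors $L$.

\begin{corollary}[Efficiency of the residuals]
Let $d = 3$ and $\AAA = \III$. Under the assumptions of Theorem~\ref{theorem_main}, for all
$K \in \CT_h$,
\begin{align*}
\frac{h_K}{q}\left (\|\curl\GRAD\|_K+\|\div\GRAD+f\|_K\right )
&\leq
Cq\,e(\omK),
\\
\sqrt{\frac{h_K}{q}}
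\left (
\|\jmp{\GRAD} \times \bn_K\|_{\partial K \setminus \GN}
+
\|\jmp{\GRAD} \cdot \bn_K\|_{\partial K \setminus \GD}
\right )
&\leq
Cq^{1/2}e(\widetilde\omega_K).
\end{align*}
\end{corollary}

\begin{proof}
The field $\GRAD-\grad s_h$ has the same element-wise curl as $\GRAD$, and the same tangential
jumps outside $\GN$. The field $\GRAD+\bsig_h$ has element-wise divergence $\div\GRAD+f_h$, and
the same normal jumps as $\GRAD$ outside $\GD$. Both belong to $\BCP_{q+2}(\CT_h)$. We apply to
their components the inverse inequalities
$\|\grad v\|_L \leq Cq^2h_L^{-1}\|v\|_L$ and $\|v\|_{\partial L} \leq Cqh_L^{-1/2}\|v\|_L$,
valid for $v \in \CP_{q+2}(L)$ (see~\cite{schwab} and~\cite[Section 4.1.5]{chaumontfrelet}).
The result then follows from~\eqref{eq_main_lower} and from
$(h_K/q)\|f-f_h\|_K \leq C\osc_{K,q}$.
\end{proof}

\appendix

\section{Optimality of the dependence on the contrast}
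\label{appendix_contrast}

\begin{lemma}[The exponent $1/2$ cannot be lowered]
Let $d \geq 3$, $\Omega = (-1,1)^d$ and $\GD = \partial\Omega$. There are a mesh $\CT_h$, a
field $\GRAD \in \BCP_0(\CT_h)$ satisfying~\eqref{eq_orthogonality}, and piecewise constant
coefficients with $\III \leq \AAA_\lambda \leq \lambda\III$, $\lambda \geq 1$, such that
\begin{equation*}
\min_{s \in H^1_0(\Omega)}\|\GRAD-\grad s\|_{\AAA_\lambda,\Omega} \leq C,
\qquad
\min_{s \in \CP_n(\CT_h) \cap H^1_0(\Omega)}\|\GRAD-\grad s\|_{\AAA_\lambda,\Omega}
\geq
c_n\lambda^{1/2}
\end{equation*}
for all $n \geq 1$, where $C$ and $c_n > 0$ do not depend on $\lambda$. In particular,
\eqref{eq_potential_efficiency} fails with any smaller power of $\mu_{\ba}$, however the
functions $s_h^{\ba} \in V_h^{\ba}$ are chosen.
\end{lemma}

\begin{proof}
Let $K_0$ be the simplex with vertices $\pm\be_1,\be_2/2,\dots,\be_d/2$, where the $\be_i$ are
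the coordinate vectors. It meets $\partial\Omega$ only at $\pm\be_1$. We complete it to a mesh
by adding the corners of the cube one at a time, joining each of them to the boundary faces of
the current mesh that it sees. We let $\AAA_\lambda \eq \lambda\III$ on $K_0$ and
$\AAA_\lambda \eq \III$ elsewhere.

No face of $K_0$ lies on $\partial\Omega$. By prescribing values at the barycenters of the
faces, we can thus find $w \in \CP_1(\CT_h)$ that satisfies~\eqref{eq_w_jumps} and equals
$x_1$ on $K_0$. By Lemma~\ref{lemma_broken_potential}, $\GRAD \eq \grad_h w$
satisfies~\eqref{eq_orthogonality}.

Let $\delta_0$ and $\delta_1$ be the distances to $K_0$ and to $\partial\Omega$, and let $r$
be the distance to $\{\pm\be_1\}$. On $K_0$, we have $r \leq 3(1-|x_1|)/2 \leq 3\delta_1$. By
the triangle inequality, $r \leq 4(\delta_0+\delta_1)$ in $\Omega$. The function
$s \eq x_1\delta_1/(\delta_0+\delta_1)$ therefore satisfies $|\grad s| \leq C/r$, and it
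belongs to $H^1_0(\Omega)$ because $d \geq 3$. Since $\grad s = \GRAD$ on $K_0$, the norm
$\|\GRAD-\grad s\|_{\AAA_\lambda,\Omega}$ does not depend on $\lambda$. This is the first
estimate.

A function $s \in \CP_n(\CT_h) \cap H^1_0(\Omega)$ is continuous on $\overline\Omega$ and
vanishes at $\pm\be_1$. The polynomial $(x_1-s)|_{K_0}$ thus takes the values $\pm 1$ at these
two points. Equivalence of norms on $\CP_n(K_0)/\R$ gives $\|\GRAD-\grad s\|_{K_0} \geq c_n$,
and the second estimate follows.

Finally, $\mu_{\ba} \leq \lambda$ by~\eqref{eq_mu_contrast}, and $E_{\ba}(\GRAD) \leq C$ by
the first estimate. If~\eqref{eq_potential_efficiency} held with an exponent
$0 \leq \nu < 1/2$, summing over the vertices would give
$\|\GRAD-\grad s_h\|_{\AAA_\lambda,\Omega} \leq C\lambda^\nu$. This contradicts the second
estimate as $\lambda \to \infty$.
\end{proof}

\end{document}
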